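\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\w}{\widetilde}
\newcommand{\rp}{\mathbb R\mathrm P}
\newcommand{\rpi}{\rp^{\infty}}
\newcommand{\cpi}{\mathbb C\mathrm P^{\infty}}
\newcommand{\hpi}{\mathbb H\mathrm P^{\infty}}
\newcommand{\scs}{\,\sharp_{S^1}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\OS}{\Omega^{\Spin}}
\newcommand{\OC}{\Omega^{\Spin^c}}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title[Free involutions on $S^2\times S^3$]{Free Involutions on $S^2\times S^3$:\\ a Short Proof and a Correction}
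\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Su's classification of smooth free involutions on $S^2\times S^3$, based on the bordism exact sequence of a sphere bundle. One entry of the published list is incorrect: there are $15$ orientation preserving involutions, not $13$. We correct that entry and prove every other assertion of Su's theorem as stated.
\end{abstract}

\maketitle

\section{Introduction}

A free involution on a simply connected manifold is determined up to conjugation by its orbit space, so its classification is a problem about manifolds with fundamental group $\z/2$. For spheres this is a classical application of surgery \cite{LdM,Wall}, and Jahren and Kwasik \cite{JK} treated $S^1\times S^n$.

In dimension five, Geiges and Thomas \cite{GT} studied such manifolds through their characteristic submanifolds, and Hambleton and Su \cite{HS} considered the orientable ones with trivial action on a torsion free $\pi_2$. Building on \cite{HS} and on computations of Olbermann \cite{Ol}, Su \cite[Theorem 1.1]{Su} listed the free involutions on $S^2\times S^3$. His list has since been used in Riemannian geometry \cite{GW}. The purpose of this note is to give a simpler proof. The theorem cannot be proved exactly as printed, because one of its entries omits two manifolds. We prove the complete classification with that entry corrected.

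\smallskip

We begin with the examples. Write $L$ for the canonical line bundle over a real projective space, and for its pull-backs. The linear involutions have as quotients the sphere bundles
\[
Y_i=S(iL\oplus\R^{4-i})\to\rp^2,\qquad Z_j=S(jL\oplus\R^{3-j})\to\rp^3 .
\]
The Brieskorn manifolds $\Sigma^5_q$ carry a free involution $T$. For even $q$ this is an involution on $S^2\times S^3$. For odd $q$ the quotient is a homotopy $\rp^5$, and joining two of these along a circle produces the manifolds $X^5(q)$. These examples are described in \S\ref{ss:examples}. A last example $Y_1'$ is constructed in \S\ref{sec:proof}.

For any quotient $M$, the $\z[\z/2]$-module $\pi_2(M)$ is the trivial module $\z_+$ or the sign module $\z_-$. In the second case the Postnikov stage $P_2(M)$ is one of two fibrations over $\rpi$, called $P$ if it has a section and $Q$ if it has none.

\begin{theorem}\label{thm:main}
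A smooth $5$-manifold $M$ with fundamental group $\z/2$ and universal cover diffeomorphic to $S^2\times S^3$ is diffeomorphic to exactly one of the manifolds below.
\begin{enumerate}
\item When $\pi_2(M)\cong\z_+$, the manifold is orientable, and the possibilities are
\begin{center}
\begin{tabular}{|c|c|}
\hline
$w_2(M)=0$ & $w_2(M)\ne0$\\ \hline
$S^2\times\rp^3$ & $X^5(q)$, \ $q=0,\pm2,4,\pm6,8$\\ \hline
\end{tabular}
\end{center}
\smallskip
A characteristic submanifold of $X^5(q)$ represents $\pm q\in\Omega_4^{\Pin^+}\cong\z/16$. This class, taken up to sign, determines the manifold when it is $0$, $4$ or $8$. Each of the values $2$ and $6$ belongs to two manifolds.

\smallskip
\item When $\pi_2(M)\cong\z_-$ and $M$ is orientable, we have $P_2(M)=Q$, and the possibilities are
\begin{center}
\begin{tabular}{|c|c|}
\hline
$w_2(M)=0$ & $w_2(M)\ne0$\\ \hline
$Y_1$, \ $Y_1'$ & $\Sigma^5_q/T$, \ $q=0,2,4,6,8$\\ \hline
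\end{tabular}
\end{center}
\smallskip
A characteristic submanifold of $\Sigma_q^5/T$ represents $\pm q\in\Omega_4^{\Pin^+}$, and this class determines the manifold. There is a canonical $u\in ko^4(Q)$ such that, for any Postnikov map $f$, the number $\langle f^*u,[M]_{ko}\rangle\in ko_1=\z/2$ is $0$ for $Y_1$ and $1$ for $Y_1'$. These two manifolds have different homotopy types.

\smallskip
\item When $\pi_2(M)\cong\z_-$ and $M$ is nonorientable, the possibilities are
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $w_2(M)=0$ & $w_2(M)\ne0$\\ \hline
$P_2(M)=P$ & $Z_1$ & none\\ \hline
$P_2(M)=Q$ & $Y_2$ & $S^3\times\rp^2$\\ \hline
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

\begin{corollary}
Up to conjugation, $S^2\times S^3$ has $15$ smooth free involutions that preserve orientation and $3$ that reverse it.
\end{corollary}

\begin{remark}
The only difference from \cite{Su} is the right column of (1). There the $\Pin^+$ class up to sign is claimed to be a complete invariant, so that $X^5(q)$ and $X^5(-q)$ are identified. We prove that they are not diffeomorphic for $q=2,6$. The same pairs are counterexamples to \cite[Theorem 3.1]{HS}. Remark \ref{rem:error} locates the error.
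\end{remark}

Like \cite{HS,Su}, we reduce the problem to bordism by Kreck's method \cite{Kreck}. The simplification comes after that step. Each possible $P_2(M)$ is the classifying space of a one-dimensional Lie group, and it carries a vector bundle whose sphere bundle is $\rpi$ or $\rp^2$ up to homotopy. The exact sequence of this bundle reduces the problem to zero sets of dimension three or one. The delicate cases over $Q$ then follow from a single relation, Lemma \ref{lem:K3}. We need neither the homology of $P$ and $Q$, nor any spectral sequence differential, nor the Adams spectral sequence computation of \cite{Ol}, nor the classification in \cite{HS}. The manifold $Y_1'$ is obtained by changing one attaching map, in place of three successive surgeries and their module extension problems.

The exact sequence is classical. It extends the Smith homomorphism of Conner and Floyd \cite{CF}, and a general account is given in \cite{DDK}. Su uses it once, for the bundle $L$. The fibration $\rp^2\to Q\to\hpi$ is taken from \cite{Ol}, and the invariant that detects $Y_1'$ is Su's. No result of \cite{HS,Ol,Su} is assumed.

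Section 2 contains the preliminaries and the examples, Section 3 the reduction to bordism and the bordism groups, and Section 4 the construction of $Y_1'$ and the proof of the theorem.

\section{Preliminaries}

Throughout, $M$ is as in Theorem \ref{thm:main}. Cohomology has coefficients $\z/2$ unless others are shown. We put $t=w_1(L)$ and $L_\C=L\otimes\C$.

\subsection{Second space of the Postnikov tower}
The fibration $\cpi\to P_2(M)\to\rpi$ is determined by the module $\pi_2(M)$ and a $k$-invariant in $H^3(\z/2;\z_+)=0$ or $H^3(\z/2;\z_-)=\z/2$. There are thus three possibilities. We use the models
\[
E=B(\z/2\times S^1)=\rpi\times\cpi,\qquad P=BO(2),\qquad Q=B\Pin(2),
\]
where $\Pin(2)=S^1\cup jS^1\subset S^3$, and the maps to $\rpi$ come from the group of components.

The spaces $E$ and $P$ carry a tautological plane bundle $\xi$, which is a complex line bundle over $E$. In both cases $S(\xi)\to\rpi$ is a homotopy equivalence, so both fibrations have sections. The space $Q$ carries the quaternionic line bundle $H$, pulled back from $BS^3=\hpi$. We have $S(H)\simeq S^3/\Pin(2)=\rp^2$ and a fibration
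\[
\rp^2\longrightarrow Q\longrightarrow\hpi .
\]
Hence $\rp^2\to Q$ is $3$-connected. In particular $t^3=0$ in $Q$, so $Q\to\rpi$ has no section, and the three models are distinct.

By the Gysin sequence of the double cover, the kernel of $H^2(M)\to H^2(\w M)$ is $\{0,t^2\}$, and $t^2\neq0$. This kernel contains $w_2(M)$. So $TM\oplus kL$ is spin for exactly one $k\in\{0,1,2,3\}$, and these values correspond respectively to
\[
(w_1(M),w_2(M))=(0,0),\quad(t,t^2),\quad(0,t^2),\quad(t,0).
\]
We call $(P_2(M),k)$ the \emph{type} of $M$. A \emph{Postnikov map} is any map $M\to P_2(M)$ inducing isomorphisms on $\pi_1$ and $\pi_2$. A \emph{smoothing} is a Postnikov map together with a spin structure on $TM\oplus kL$. Spin structures always include an orientation.

\begin{lemma}\label{lem:wu}
If $P_2(M)\neq Q$, then $M$ has type $(E,0)$, $(E,2)$ or $(P,3)$. For every Postnikov map, the class $x=w_2(\xi)$ then satisfies $\langle t^3x,[M]\rangle=1$.
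\end{lemma}

\begin{proof}
The class $x$ restricts to the generator of $H^2(\w M)$. By the Gysin sequence, $H^2(M)$ has basis $t^2,x$ and multiplication by $t$ is injective on it. By Poincar\'e duality, the form $(y,z)\mapsto tyz$ on $H^2(M)$ is therefore nondegenerate.

Write $w_1(\xi)=\sigma t$, $w_1(M)=\epsilon t$ and $w_2(M)=\delta t^2$. Then $Sq^1x=\sigma tx$, and the Wu classes are $v_1=\epsilon t$ and $v_2=(\delta+\epsilon)t^2$. Wu's formula for $Sq^2(tx)$, $Sq^1(t^2x)$ and $Sq^1(x^2)$ gives
\[
tx^2=(\sigma+\delta+\epsilon)\,t^3x,\qquad \sigma\, t^3x=\epsilon\, t^3x,\qquad \epsilon\, tx^2=0 .
\]
If $t^3x=0$, the first equation puts $x$ in the radical of the form. Hence $t^3x\ne0$. The equations now say that $\epsilon=\sigma$ and $\epsilon\delta=0$. Finally, $\sigma=0$ for $E$ and $\sigma=1$ for $P$.
\end{proof}

\subsection{Characteristic submanifolds and $\Pin^\pm$-structures}\label{ss:pin}
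For a vector bundle $\zeta$ over a space $X$, let $\Omega_n(X;\zeta)$ be the bordism group of closed $n$-manifolds $V$ with a map $f\colon V\to X$ and a spin structure on $TV\oplus f^*\zeta$. Adding a spin bundle, such as $4L$ or $H$, to $\zeta$ does not change the group. We abbreviate
\[
\Omega_n(X;k)=\Omega_n(X;kL),\qquad A_n(k)=\Omega_n(\rpi;k)\qquad(k \bmod 4).
\]
If $\gamma$ is a bundle of rank $r$ over $X$, the sequence of the pair $(D(\gamma),S(\gamma))$ and the Thom isomorphism give an exact sequence
\begin{equation}\label{eq:gysin}
\Omega_n(S(\gamma);\zeta)\to\Omega_n(X;\zeta)\xrightarrow{e_\gamma}\Omega_{n-r}(X;\zeta\oplus\gamma)\xrightarrow{\partial}\Omega_{n-1}(S(\gamma);\zeta)\to\cdots .
\end{equation}
Here $e_\gamma$ takes the zero set of a generic section of $f^*\gamma$, and $\partial$ takes the sphere bundle of $f^*\gamma$. For $\gamma=L$ the zero set is a \emph{characteristic submanifold}.

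By \cite[Lemma 1.7]{KT1}, $A_n(1)=\Omega_n^{\Pin^-}$ and $A_n(3)=\Omega_n^{\Pin^+}$. We use the following classical values, where $C$ denotes the nonbounding spin circle.
\begin{itemize}
\item $\OS_n=\z,\z/2,\z/2,0,\z,0$ for $n=0,\dots,5$. The generators in degrees $1$, $2$, $4$ are $C$, $C\times C$ and the $K3$ surface \cite{Stong,KT1}.
\item $\OC_n=\z,0,\z,0$ for $n=0,\dots,3$, with $\OC_2$ detected by $c_1$ \cite{Stong}. Also $\OC_3(\rpi)\cong\z/4$ \cite{BG}.
\item $\Omega_4^{\Pin^-}=\Omega_5^{\Pin^-}=\Omega_1^{\Pin^+}=\Omega_5^{\Pin^+}=0$. Also $\Omega_4^{\Pin^+}\cong\z/16$, and the two structures on $\rp^4$ represent $\pm1$ \cite{ABP,KT1,KT2}.
\end{itemize}

Sequence \eqref{eq:gysin} for the Hopf bundle gives $\OS_5(\cpi)=0$. Over $\rpi$ the space $S(L)$ is contractible, so $e_L\colon A_5(k)\to A_4(k+1)$ is injective. Thus
\begin{equation}\label{eq:A5}
A_5(0)=A_5(1)=A_5(3)=0,\qquad A_5(2)\cong\Omega_4^{\Pin^+}\cong\z/16,
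\end{equation}
and the last group is generated by $\rp^5$. For a space $X$ over $\rpi$, we denote the $\Pin^+$ class of the characteristic submanifold by
\[
a\colon\Omega_5(X;2)\to A_5(2)=\z/16 .
\]

The spin structures on $TM\oplus kL$ differ by reversing the orientation and by twisting with $t$. These two operations are automorphisms of the bordism groups, natural for maps over $\rpi$, and the first is multiplication by $-1$. Both act on $A_5(2)$ by a sign, because every structure on $\rp^5$ has $a=\pm1$. So when $k=2$, the class $\pm a$ is a diffeomorphism invariant of $M$.

\subsection{Construction of manifolds}\label{ss:examples}
The stable tangent bundles of $Y_i$ and $Z_j$ are $(3+i)L$ and $(4+j)L$. The composite $Y_i\to\rp^2\to Q$ is a Postnikov map. So $Y_1$, $Y_0=S^3\times\rp^2$, $Y_3$ and $Y_2$ have type $(Q,k)$ with $k=0,1,2,3$ respectively. The manifold $Z_0=S^2\times\rp^3$ has type $(E,0)$. The manifold $Z_1$ has $\pi_2=\z_-$, and $t^3\ne0$ because $Z_1\to\rp^3$ has a section. Its type is therefore $(P,3)$.

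\smallskip

For $q\geq0$, let $\Sigma_q^5$ be the intersection of the sphere of radius $2$ in $\C^4$ with the zero set of
\[
p_q=z_0^q+z_1^2+z_2^2+z_3^2,
\]
and let $T(z_0,z_1,z_2,z_3)=(z_0,-z_1,-z_2,-z_3)$. The manifold $\Sigma^5_q$ is diffeomorphic to $S^5$ for odd $q$ and to $S^2\times S^3$ for even $q$ (see \cite{GT}). The next lemma is due to Geiges and Thomas. We include a proof by counting fixed points; compare \cite{GW}.

\begin{lemma}\label{lem:brieskorn}
The bundle $T(\Sigma^5_q/T)\oplus2L$ is spin, and $a(\Sigma_q^5/T)=\pm q$. For even $q$, the quotient has type $(Q,2)$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the part of $p_q^{-1}(\varepsilon)$ inside the ball is smooth, and its boundary is equivariantly diffeomorphic to $\Sigma_q^5$. It contains $q$ fixed points of $T$. Removing balls around them and dividing by $T$ gives a bordism $W$ from $\Sigma_q^5/T$ to $q$ copies of $\rp^5$. Since $p_q$ is invariant, $TW\oplus\C\cong\C\oplus3L_\C$. Thus $TW\oplus2L$ is stably $8L$, which has a canonical spin structure. Multiplication of $z_0$ by the $q$th roots of unity preserves this structure and permutes the copies of $\rp^5$ transitively. Hence $a=\pm q$.

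Let $q>0$ be even. Through the action of $O(3)$ on $(z_1,z_2,z_3)$, the map $T$ is isotopic to the reflection $z_1\mapsto-z_1$. Forgetting $z_1$ and rescaling identifies the orbit space of this reflection with $S^5$. So $H_2(\Sigma_q^5;\mathbb Q)$ has no nonzero invariant class, and $\pi_2=\z_-$. Lemma \ref{lem:wu} now gives the type. For $q=0$ the zero set of $p_0$ is $\C\times TS^2$, and the quotient is $S(\R^2\oplus T\rp^2)=Y_3$.
\end{proof}

For $l=\pm1,\pm3,\pm5,\pm7$, let $R_l$ be $\Sigma^5_{|l|}/T$ with a structure for which $a=l$. In particular $R_1=\rp^5$. The circle sum of \cite{HS} is formed as follows. Attach $S^1\times D^4\times[0,1]$ to $(R_l\sqcup R_{l'})\times[0,1]$ along tubular neighbourhoods of generators of the two fundamental groups. Choose the framings so that the spin structure on the tangent bundle plus $2L$ extends. The new boundary is $R_l\scs R_{l'}$. We define
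\[
X^5(q)=R_{q-1}\scs R_1,\qquad q=0,\pm2,4,\pm6,8 .
\]

The fibration $E\to\rpi$ has two sections, along which $\xi$ is $\C$ and $L_\C$ respectively. Let
\[
\alpha=[R_1,\ \xi=\C],\qquad\beta=[R_1,\ \xi=L_\C]\qquad\text{in }\Omega_5(E;2)
\]
be the images of the generator of $A_5(2)$ under these sections.

\begin{lemma}\label{lem:sum}
The manifold $R_l\scs R_{l'}$ has fundamental group $\z/2$, universal cover $S^2\times S^3$ and type $(E,2)$. It has a smoothing that represents $l\alpha+l'\beta$.
\end{lemma}

\begin{proof}
The fundamental group is given by van Kampen's theorem. The universal cover is the union of two complements of a circle in $S^5$, each a copy of $S^3\times D^2$. It is spin and has $H_2=\z$, so it is $S^2\times S^3$ by Smale's classification \cite{Smale}.

Take $\xi=\C$ on $R_l$ and $\xi=L_\C$ on $R_{l'}$. Extend $\xi$ over the bordism using the trivialization $e^{\pi i\theta}$ of $L_\C$ over the circle $\R/\z$. On the universal cover, $\xi$ is then obtained from two trivial bundles by a clutching function of degree one on $\R/2\z$. So $c_1(\xi)$ pulls back to a generator of the second integral cohomology of the cover. The resulting map to $E$ is therefore a Postnikov map, and the bordism shows that the class is $l\alpha+l'\beta$.
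\end{proof}

\section{Normal $2$-types and Bordism Groups}

\subsection{Modified surgery}
The following is the case of Kreck's theory \cite{Kreck} that we need. We derive it from Wall's results.

\begin{proposition}\label{prop:surgery}
Let $W$ be a compact bordism between closed connected $5$-manifolds $M_0$ and $M_1$. Suppose that $\pi_1(W)=\z/2$ and that both inclusions induce isomorphisms on $\pi_1$ and $\pi_2$. Then $M_0$ and $M_1$ are diffeomorphic.
\end{proposition}

\begin{proof}
Put $\Lambda=\z[\z/2]$. The pairs $(W,M_i)$ are $2$-connected. By duality, their homology with coefficients $\Lambda$ lies in degree $3$ and is stably free, and the two modules are perfectly paired by intersection. Connected sums with $S^3\times S^3$ make them free. The maps
\[
\pi_3(W)\to\pi_3(W,M_i)=H_3(W,M_i;\Lambda)
\]
are onto, because $\pi_2(M_i)\to\pi_2(W)$ is injective. So each has as its kernel the radical of the intersection form on $\pi_3(W)$. Let $F$ be a complement to the radical.

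Represent a basis of $F$ by immersed spheres. Their normal bundles are trivial, since $\pi_2SO(3)=0$. Their self-intersection numbers make $F$ a nonsingular quadratic form \cite[Theorem 5.2]{Wall}. For either orientation character, $L_6(\Lambda)=\z/2$, generated by the integral form of Arf invariant one \cite[\S13A]{Wall}. That form is carried by the two factors of $S^3\times S^3$, with one double point added to each. So after further connected sums we may assume that $F$ is hyperbolic.

A basis of a Lagrangian is then represented by disjoint embeddings of $S^3\times D^3$. Surgery on them kills these classes and their duals, and turns $W$ into an $h$-cobordism. Since $\mathrm{Wh}(\z/2)=0$, the $s$-cobordism theorem applies.
\end{proof}

\subsection{Normal $2$-types}
If $M$ has type $(X,k)$, its normal $2$-type is $B=X\times B\Spin$, mapped to $BO$ by the sum of $kL$ and the universal spin bundle. The bordism groups of $B$ are the $\Omega_n(X;k)$, and a smoothing is a $3$-connected lift $M\to B$ of the normal Gauss map. Surgery below the middle dimension \cite{Kreck} makes a six-dimensional bordism $3$-connected over $B$ as well. Proposition \ref{prop:surgery} then gives the following.

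\begin{corollary}\label{cor:bordant}
Two manifolds of type $(X,k)$ are diffeomorphic if and only if they have smoothings that agree in $\Omega_5(X;k)$.
\end{corollary}

\subsection{Computation of the bordism groups}
Let $X$ be $E$ or $P$. The projection to $\rpi$ splits the sequence \eqref{eq:gysin} for $\xi$, so
\begin{equation}\label{eq:split}
\Omega_5(X;k)\cong A_5(k)\oplus\Omega_3(X;kL\oplus\xi).
\end{equation}

\begin{proposition}\label{prop:EP}\
\begin{enumerate}
\item For $k=0,2$ there is a homomorphism $b\colon\Omega_5(E;k)\to\z/4$ whose reduction mod $2$ is $\langle t^3x,[V]\rangle$, such that
\[
b\colon\Omega_5(E;0)\to\z/4,\qquad(a,b)\colon\Omega_5(E;2)\to\z/16\oplus\z/4
\]
are isomorphisms. The second sends $\alpha$ to $(1,0)$ and $\beta$ to $(1,1)$.
\item The group $\Omega_5(P;3)$ has order at most $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $F$ be a $3$-manifold over $\rpi$. A complex line bundle $\xi$ together with a spin structure on $TF\oplus kL\oplus\xi$ is a $\Spin^c$-structure on $TF\oplus kL$. Since $kL$ is complex, this amounts to a $\Spin^c$-structure on $F$. So the last summand in \eqref{eq:split} is $\OC_3(\rpi)\cong\z/4$, and we put $b=e_\xi$. The homomorphism $F\mapsto\langle t^3,[F]\rangle$ on this group is nonzero on $\rp^3$, so it is reduction mod $2$. We have $b(\alpha)=0$, and $b(\beta)$ is represented by $\rp^3$. We take $b(\beta)$ as the generator. Now apply \eqref{eq:A5}.

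(2) Since $A_5(3)=0$, we must bound $\Omega_3(P;3L\oplus\xi)$. Filtering $P$ over the skeleta of $\rpi$ gives a spectral sequence for this group with terms $H_p(\rpi;\OC_q)$. The monodromy preserves the orientations of manifolds, because $3L\oplus\xi$ is orientable, and it negates $c_1(\xi)$. The terms of total degree $3$ are therefore $H_3(\rpi;\z_+)=\z/2$ and $H_1(\rpi;\z_-)=0$.
\end{proof}

For $Q$ we use the bundle $H$. The map $Q\to\rpi$ is $2$-connected, so $\Omega_1(Q;k)=A_1(k)$, and \eqref{eq:gysin} reads
\begin{equation}\label{eq:Q}
\Omega_5(\rp^2;k)\longrightarrow\Omega_5(Q;k)\xrightarrow{\ e_H\ }A_1(k)\xrightarrow{\ \partial\ }\Omega_4(\rp^2;k)\longrightarrow\Omega_4(Q;k).
\end{equation}
The group $H_1(\rp^2;\z_\pm)=H_1(\rpi;\z_\pm)$ is $\z/2$ for $\z_+$ and $0$ for $\z_-$. Also $\OS_3=\OS_5=0$. Filtering by skeleta therefore gives these bounds.
\begin{itemize}
\item For odd $k$, we have $\Omega_5(\rp^2;k)=0$, and $A_1(k)$ is generated by $C$.
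\item For even $k$, the group $\Omega_5(\rp^2;k)$ has order at most $2$ and is generated by $K3\times S^1\to\rp^1$. The group $A_1(k)$ has order at most $4$.
\end{itemize}

\begin{lemma}\label{lem:K3}
For $k=1$ we have $\partial[C]=[K3]\ne0$ in $\Omega_4(\rp^2;1)$.
\end{lemma}

\begin{proof}
The class $\theta=\partial[C]$ is represented by $C\times S^3$, where $S^3\to S^3/\Pin(2)$ is the Hopf map followed by the covering $S^2\to\rp^2$. In $\OS_3(S^2)\cong\OS_1$ the Hopf map is bordant to the projection $C\times S^2\to S^2$. So $\theta$ is represented by
\[
C\times C\times S^2\longrightarrow S^2\longrightarrow\rp^2 .
\]
Now $\rp^2$ is also, up to homotopy, the sphere bundle of $3L$ over $\rpi$. The sequence of that bundle contains
\[
0=A_5(1)\longrightarrow A_2(0)\longrightarrow\Omega_4(\rp^2;1),
\]
and the second map sends the nonzero class $[C\times C]$ to $\theta$. Hence $\theta\ne0$.

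The preimage of a point of $\rp^2$ consists of two copies of $C\times C$, and so it bounds. Thus $\theta$ comes from $\Omega_4(\rp^1;1)$. Since $\OS_3=0$, it is a multiple of $[K3]$. Transport around $\rp^1$ reverses orientation, so $2[K3]=0$ and $\theta=[K3]$.
\end{proof}

For a spin $5$-manifold $f\colon V\to Q$, let $\kappa(V,f)\in\OS_1=\z/2$ be the class of the zero set of a generic section of $f^*H$. Let $u\in ko^4(Q)$ be the $ko$-Euler class of the spin bundle $H$. The Euler class is Poincar\'e dual to the zero set, and $\OS_1\cong ko_1$, so
\begin{equation}\label{eq:ko}
\kappa(V,f)=\langle f^*u,[V]_{ko}\rangle .
\end{equation}

\begin{proposition}\label{prop:Q}\
\begin{enumerate}
\item $\Omega_5(Q;1)=\Omega_5(Q;3)=0$.
\item The map $a$ is an isomorphism from $\Omega_5(Q;2)$ onto the even classes in $\z/16$.
\item The map $\kappa\colon\Omega_5(Q;0)\to\z/2$ is injective.
\end{enumerate}
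\end{proposition}

\begin{proof}
(1) For odd $k$ the map $e_H$ in \eqref{eq:Q} is injective. Its target for $k=3$ is $\Omega_1^{\Pin^+}=0$. For $k=1$ the next map $\partial$ is injective by Lemma \ref{lem:K3}.

(2) By \eqref{eq:Q} the group has order at most $8$. By Lemma \ref{lem:brieskorn} the image of $a$ contains $2$, which has order $8$.

(3) Over $Q$ we have $S(L)\simeq\cpi$, and $\OS_5(\cpi)=0$. So $e_L\colon\Omega_5(Q;0)\to\Omega_4(Q;1)$ is injective. It sends $[K3\times S^1]$ to $\pm[K3]$, which vanishes by Lemma \ref{lem:K3} and the exactness of \eqref{eq:Q}. Thus $[K3\times S^1]=0$, and
\[
e_H\colon\Omega_5(Q;0)\longrightarrow A_1(0)=\OS_1\oplus H_1(\rpi;\z)
\]
is injective. Its first component is $\kappa$. Suppose that its second component were nonzero on some $V$. A generic section of $H$ would then have an odd number of zeros on a characteristic submanifold $N\subset V$. So $e_H[N\times C]=[C]$ in $A_1(1)$. This class is nonzero by Lemma \ref{lem:K3}, whereas $[N\times C]\in\Omega_5(Q;1)=0$. Hence the second component vanishes.
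\end{proof}

\section{Proof of the theorem}\label{sec:proof}

It remains to realize $\kappa=1$. We use the standard device of changing the attaching map of a top cell.

\begin{lemma}\label{lem:Yprime}
There is a manifold $Y_1'$ with universal cover $S^2\times S^3$ and type $(Q,0)$ that has a smoothing with $\kappa=1$.
\end{lemma}

\begin{proof}
Let $p\colon Y_1\to\rp^2$ be the projection and $s$ a constant section in $\R^3$. Write $Y_1=Y^\circ\cup_\phi D^5$, with the disc disjoint from $s(\rp^2)$. Let $h$ be the nonzero element of $\pi_4(\rp^2)=\pi_4(S^2)=\z/2$, and put
\[
K=Y^\circ\cup_{\phi+sh}D^5 .
\]

\emph{The complex $K$ satisfies Poincar\'e duality.} The universal cover of $Y^\circ$ is homotopy equivalent to $S^2\vee S^3\vee S^4$. Up to sign, the two lifts of $\phi$ are $\iota_4$ and $[\iota_2,\iota_3]-\iota_4$. Both lifts of $sh$ are the element $h$ of order two in $\pi_4(S^2)$. The self-equivalence $\iota_4\mapsto\iota_4+h$ of the wedge thus carries the attaching maps for $\w Y_1$ to those for $\w K$. Hence $\w K\simeq S^2\times S^3$. Since $\pi_1(K)$ is finite, $K$ is a Poincar\'e complex. It is orientable because it has the same cellular chain complex as $Y_1$.

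\emph{It has the homotopy type of a manifold.} The bundle $4L$ is trivial over $\rp^2$, so $Y_1$ is stably parallelizable and $\phi$ is stably null-homotopic. The map $h$ is stably null-homotopic too: it factors through the covering $S^2\to\rp^2$, which attaches the top cell of the parallelizable manifold $\rp^3$. So the top cell of $K$ splits off stably. Transversality then gives a degree one normal map from a stably framed manifold to $K$. The oriented surgery group $L_5(\z[\z/2])$ is zero \cite[\S13A]{Wall}, so surgery produces a stably framed manifold $Y_1'\simeq K$. Its universal cover is $S^2\times S^3$ by \cite{Smale}.

\emph{The value of $\kappa$.} Since $\pi_4(Q)=0$, the composite $Y^\circ\xrightarrow{p}\rp^2\to Q$ extends over $K$. The extension induces isomorphisms on $\pi_1$ and $\pi_2$, so $Y_1'$ has type $(Q,0)$. The top cell defines an element of
\[
\pi_5(Q,\rp^2)\cong\pi_5(\hpi)=\pi_5(S^4)
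\]
with boundary $p(\phi+sh)=h\ne0$. So $Y_1'\to\hpi$ is homotopic to a degree one map to $S^5$ followed by the suspended Hopf map. A degree one map to $S^5$ is homotopic to the collapse of the complement of a ball. Hence $H$ has a generic section whose zero set is a circle in that ball with the Hopf framing, and $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:wu} leaves seven types. They are the seven nonempty entries of the tables, and each manifold listed has the type of its entry. We apply Corollary \ref{cor:bordant} to each type.

\smallskip
\emph{Types $(Q,1)$ and $(Q,3)$.} The bordism groups vanish, so $M$ is $S^3\times\rp^2$ or $Y_2$ respectively.

\smallskip
\emph{Type $(P,3)$.} Every smoothing has $\langle t^3x,[M]\rangle=1$. It is therefore the nonzero element of a group of order at most two, and $M\cong Z_1$.

\smallskip
\emph{Type $(E,0)$.} By Lemma \ref{lem:wu}, $b=\pm1$. After reversing the orientation if necessary, $b=1$. So $M\cong S^2\times\rp^3$.

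\smallskip
\emph{Type $(Q,2)$.} By Proposition \ref{prop:Q}(2), the invariant $\pm a$ is even and determines $M$. By Lemma \ref{lem:brieskorn}, its five possible values are realized by the manifolds $\Sigma_q^5/T$ with $q=0,2,4,6,8$.

\smallskip
\emph{Type $(Q,0)$.} The Postnikov map $Y_1\to\rp^2\to Q$ lifts to $S(H)$, so it has $\kappa=0$. By Lemma \ref{lem:Yprime} and Proposition \ref{prop:Q}(3), $\kappa$ identifies $\OS_5(Q)$ with $\z/2$, and $M$ is $Y_1$ or $Y_1'$. Two smoothings of $M$ differ by a self-equivalence of $Q$ and a change of spin structure. These act by automorphisms of $\z/2$, so $\kappa$ depends only on $M$. Formula \eqref{eq:ko} gives the statement about $u$. A homotopy equivalence $Y_1'\to Y_1$ would give $Y_1'$ a Postnikov map that lifts to $S(H)$, which contradicts $\kappa(Y_1')=1$.

\smallskip
\emph{Type $(E,2)$.} The kernel of $H^2(M;\z)\to H^2(\w M;\z)$ is generated by $c_1(L_\C)$, which has order two. So if one Postnikov map is given by the line bundle $\xi$, the others are given by $\bar\xi$, $\xi\otimes L_\C$ and $\bar\xi\otimes L_\C$. The changes of smoothing act on the group $\Omega_5(E;2)$, and we compute them on its generators $\alpha$ and $\beta$.
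\begin{itemize}
\item Conjugating $\xi$ fixes both generators, because $\C$ and $L_\C$ are isomorphic to their conjugates.
\item Tensoring $\xi$ with $L_\C$ exchanges them.
\item Changing the spin structure multiplies both by the same sign, by the naturality noted in \S\ref{ss:pin}. The sign $-1$ occurs.
\end{itemize}
The class $l\alpha+l'\beta$ has $(a,b)=(l+l',l')$. Thus if one smoothing of $M$ has invariants $(a,b)\in\z/16\oplus\z/4$, the invariants of all its smoothings are exactly
\[
\pm(a,b)\quad\text{and}\quad\pm(a,a-b).
\]
By Corollary \ref{cor:bordant}, this set is a complete invariant of $M$. By Lemma \ref{lem:wu}, both $b$ and $a-b$ are odd. So the set contains an element $(q,1)$ with $q$ even, and it equals
\[
\{(q,1),\ (-q,-1),\ (q,q-1),\ (-q,1-q)\}.
\]
It contains $(q',1)$ with $q'\neq q$ only when $q'=-q$ and $4\mid q$, and in that case it does contain it. The possible sets are therefore indexed without repetition by $q=0,\pm2,4,\pm6,8$. By Lemma \ref{lem:sum}, $X^5(q)$ has a smoothing in the class $(q-1)\alpha+\beta$, whose invariants are $(q,1)$. This completes the proof.
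\end{proof}

\begin{remark}\label{rem:error}
In \cite{HS,Su} the symbol $X^5(2)$ may stand for either $R_1\scs R_1$ or $R_{-3}\scs R_1$, and we have shown that these are not diffeomorphic. The step that fails is the assertion of \cite[Proposition 3.2(2)]{Su}, taken there from \cite{HS}, that an involution of $\cpi$ inducing $-1$ on $H^2$ exchanges the two generators of $\ker a\cong\z/4$ in $\Omega_5(E;2)$. These generators are $\pm(\beta-\alpha)$, and conjugation fixes each of them.

The reduced eta invariant of the $\Spin^c$ Dirac operator $D$ gives an independent check, which the proof does not use. The difference
\[
\rho=\bar\eta(D\otimes\xi)-\bar\eta(D\otimes\xi\otimes L_\C)\in\R/\z
\]
is a bordism invariant \cite{APS}. Its value on $\alpha$ is $\pm1/8$ (see \cite{BG,GW}), and $\rho(\beta)=-\rho(\alpha)$. So every smoothing of $X^5(q)$ has $\rho=\pm(q-2)/8$. This is $0$ for $q=2,-6$ and $1/2$ for $q=-2,6$.
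\end{remark}

\end{document}
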